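# The Exact Rate at Which Preemptive Online Matching Approaches One Half

Claude

*Autonomous unpublished manuscript*

## Abstract

Kiss and Sharifi proved that no preemptive online matching algorithm is better than 0.5661-competitive. Assadi, Jiang and Xiang then lowered the constant to 1/2, which greedy attains. We determine the next term. On graphs of maximum degree $\Delta$, no randomized or fractional preemptive algorithm beats $1/2+O(1/\Delta)$, and this is tight for fractional algorithms. On $n$-vertex graphs the optimal fractional ratio is $1/2+(\log n)^{-\Theta(1)}$, in contrast with the known $1/2+\Theta(1/n)$ without preemption. The same method shows that without preemption the optimal fractional ratio for maximum degree $\Delta$ is $1/2+\Theta(1/\Delta^2)$, which improves both previously known bounds.

## 1. Introduction

### The model

The vertex set is known in advance, and the edges of a simple graph arrive one at a time. A *fractional preemptive algorithm* maintains weights $x_e\ge0$ with $\sum_{e\ni v}x_e\le1$ at every vertex. It may give any weight to the arriving edge, but older weights may only decrease. A *non-preemptive* algorithm never changes an old weight.

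Let ALG be the final total weight and OPT the size of a maximum matching. An algorithm is $c$-competitive if $\mathrm{ALG}\ge c\cdot\mathrm{OPT}$ on every input. Taking expectations turns a randomized algorithm, integral or fractional, into a deterministic fractional one. So all our upper bounds hold for randomized algorithms against an oblivious adversary.

We study three optimal competitive ratios of fractional algorithms:

- $\rho_{\rm deg}(\Delta)$, for preemptive algorithms on graphs of maximum degree at most $\Delta$ (the infimum over the number of vertices);
- $\rho^0_{\rm deg}(\Delta)$, the same for non-preemptive algorithms;
- $\rho_{\rm vert}(n)$, for preemptive algorithms on $n$-vertex graphs.

### Previous results

With preemption, the upper bound on the competitive ratio went from $1-1/e$ [KVV] to $1/(1+\ln2)$ [ELSW] and then to $2-\sqrt2$ [HPT+]. Kiss and Sharifi [KS] obtained $0.5661$, and Assadi, Jiang and Xiang [AJX1] independently obtained about $0.558$. The best known result is that no constant above $1/2$ is achievable [AJX2]. It is stated without a rate of convergence. Since greedy is $1/2$-competitive, any further improvement must concern that rate.

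Rates have been studied without preemption. In terms of $n$, the fractional ratio is $1/2+\Theta(1/n)$, by Gamlath et al. [GKM+] and Wajc [W]. In terms of $\Delta$, the known general bounds are

$$\frac12+\frac1{2(2^\Delta-1)}\ \le\ \rho^0_{\rm deg}(\Delta)\ \le\ \frac12+\frac1{2\Delta+2}\qquad(\Delta\ge2),$$

due to Buchbinder, Segev and Tkach [BST] and to [GKM+], respectively. Pashkovich and Snow [PS] settled $\Delta=3$.

### New results

**Theorem 1.** $\rho_{\rm deg}(\Delta)=\frac12+\Theta(1/\Delta)$.

**Theorem 2.** $\frac12+\Omega\big((\log n)^{-4}\big)\le\rho_{\rm vert}(n)\le\frac12+O\big((\log n)^{-2/9}\big)$.

**Theorem 3.** $\rho^0_{\rm deg}(\Delta)=\frac12+\Theta(1/\Delta^2)$.

The upper bounds hold on bipartite graphs with a known bipartition. The lower bounds hold on general graphs.

Theorem 1 implies the main theorem of [KS] and the online matching result of [AJX2], with the optimal dependence on the degree. The table shows what an adversary needs in order to hold fractional algorithms to ratio $1/2+\varepsilon$.

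| | maximum degree | number of vertices |
|---|---|---|
| without preemption | $\Theta(\varepsilon^{-1/2})$ (Theorem 3) | $\Theta(1/\varepsilon)$ [GKM+, W] |
| with preemption | $\Theta(1/\varepsilon)$ (Theorem 1) | $\exp(\varepsilon^{-\Theta(1)})$ (Theorem 2) |

The lower bounds are proved by duality. They show that good fractional algorithms exist, as solutions of finite linear programs. We do not claim efficient or integral algorithms.

### Ideas and credit

Our hard instances build on the idea of [AJX2]. Vertices perform gambler's-ruin walks with staggered starting times, and vertices with complementary maxima are matched. Hiding useful edges in a random coordinate of a product is in the spirit of [GKK, AJX1].

Three further ingredients give the optimal degree:

- edges appear only at a sparse, non-uniform ladder of levels;
- small downward jumps of the walks ("fees") cancel what the algorithm gains by guessing the useful edges;
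- the endpoints of a useful edge move together only until a stopping time.

For the lower bounds, we show that every hard distribution carries a similar system of walks, namely its dual prices, and we bound how efficient such a system can be. For Theorem 2 we also use the exponential shifts of Miller, Peng and Xu [MPX]. The proofs rely only on linear programming duality and elementary martingale facts.

## 2. The hard instances

### 2.1 The ladder

Fix $q=2^R\ge8$ and an integer $z\ge1$, and put $m=2zq^2$. Divide *rungs* $j=1,2,\dots$ into consecutive blocks $i=0,\dots,R$, where block $i$ has $d_i=8q/2^i$ rungs. There are fewer than $16q$ rungs. A rung $j$ in block $i$ has *reach* $s_j=z4^i$ and *fee* $f_j=\lfloor s_j/d_i\rfloor\le s_j/8$. Define

$$a_1=m/2+z,\qquad a_{j+1}=a_j-f_j+s_j .$$

This sequence is increasing, and the last block alone adds more than $m$. Let $J$ be the last index with $a_J<m$. Only the rungs $j\le J$ will be used.

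A *schedule* is a number $\sigma\in[q]$. It *skips* rung $j$ of block $i$ if $j\equiv\sigma\pmod{q/2^i}$. Each schedule skips exactly 8 rungs per block, and each rung of block $i$ is skipped by a fraction $8/d_i$ of the schedules. Given a schedule and a rung $j\le J$ that it does not skip, put

$$c_j=a_1-\sum_{l\le j,\ l\text{ not skipped}}s_l .$$

For a fixed schedule, the intervals $[c_j,c_j+s_j)$ are disjoint and lie below $a_1$.

**Lemma 4.** Let $j\le J$ lie in block $i$.

(a) If $j$ is not skipped, then $c_j+a_j-f_j\ge m$ and $1\le c_j\le a_j-f_j$.

(b) If $i\ge1$, then $(1-8/d_i)\,a_j\ge a_1$.

*Proof.* (a) Let $S=\sum_{r<i}z4^r$, so that $s_j=3S+z$. The fees of block $r$ sum to at most $z4^r$. Hence

$$c_j+a_j-f_j=2a_1-s_j+\sum_{l<j\text{ skipped}}s_l-\sum_{l\le j}f_l\ \ge\ m+2z-s_j+8S-(S+s_j)=m+S.$$

In particular $c_j\ge m-a_j\ge1$. Also $c_j\le a_1-s_j\le a_j-f_j$.

(b) The contribution of block $i-1$ gives

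$$a_j-a_1\ge(d_{i-1}-1)z4^{i-1}\ge d_iz4^{i-1}=8m/d_i\ge 8a_j/d_i.\qquad\square$$

### 2.2 Walkers

A *walker* has a birth round, a schedule, and an integer *price* $P$, initially 1. It is *active* from its birth round until its price is absorbed at $0$ or $m$. In each active round it does the following.

1. If this is its first active round that begins at price $a_j$, it *requests* rung $j$. If this is its first active round that begins at price $c_j$, it *offers* rung $j$.
2. If it requested rung $j$, its price drops by $f_j$.
3. Its price takes a step of $+1$ or $-1$.

The price rises by at most 1 per round, so offers and requests occur in increasing order of price.

Consider a walker with a uniformly random schedule and independent fair steps, run until absorption. Let $\pi_j$ and $\pi'_j$ be its probabilities of requesting and of offering rung $j$. Its price is a nonnegative supermartingale, and is a simple random walk until it reaches $a_1$. So, for $j$ in block $i$,

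$$\pi_1=1/a_1,\qquad \pi_j\le1/a_j,\qquad \pi'_j\ge(1-8/d_i)/a_1 .$$

Its number $\tau$ of active rounds satisfies $\mathbb E\tau\le2m$. This is because the nonnegative quantity $P(2m-P)$ loses 1 in expectation at each step, and fees do not increase it.

Let $\lambda_j$ be the probability that, after requesting rung $j$, the walker is absorbed at 0 without another request. By gambler's ruin, $\lambda_j\le s_j/a_{j+1}\le s_j/a_1$. We will use

$$\sum_{j\le J}\lambda_j\le3,\qquad\sum_{j\le J}\lambda_j(\pi_j-\pi'_j)^+\le\frac8{q^2a_1}.\tag{1}$$

The first bound follows from $\lambda_J\le1$ and $\sum_{j<J}s_j\le\frac87(a_J-a_1)\le\frac87a_1$. In the second, only block 0 contributes, by Lemma 4(b). Each of its $8q$ rungs contributes at most $(z/a_1)\cdot1/(qa_1)$, and $z/a_1\le q^{-2}$.

### 2.3 The graph

There are $T=m^2q^2$ rounds. Call a bijection of $\{\pm1\}^k$ *causal* if, for every $r$, the first $r$ letters of the image depend only on the first $r$ letters of the argument. The causal bijections form a group, the automorphism group of the binary tree.

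Let $\iota_s$ be the causal involution that copies a word up to and including the first position at which the partial sum equals $s$, and negates the remaining letters.

We use three variants of the construction. In the table, $G_t$ is a group of causal bijections of $\{\pm1\}^{T-t+1}$, and $i$ is the block of rung $j$. In each variant $k_j$ divides $D$.

| variant | used for | $z$ | $G_t$ | $\kappa_j$ | $k_j$ | $D$ |
|---|---|---|---|---|---|---|
| A | Theorem 1 | $8q$ | all causal bijections | $\iota_{s_j}$ | $2d_i$ | $16q$ |
| B | Theorem 2 | $1$ | $\{\pm\mathrm{id}\}$ | $\mathrm{id}$ | $q^3$ | $q^3$ |
| C | Theorem 3 | $1$ | $\{\pm\mathrm{id}\}$ | $\mathrm{id}$ | $1$ | $1$ |

**Vertices.** There is one walker for each choice of a side (left or right), a birth round in $[T]$, a schedule, and an *address* $(\alpha_1,\dots,\alpha_T)$ with $\alpha_t\in G_t^D$. Let $N$ be the number of walkers. Each walker also has a private partner on the opposite side, whose price is always 0.

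**Steps.** The adversary draws $\ell_t\in[D]$ and $\xi_t\in\{\pm1\}$, for $t\in[T]$, independently and uniformly. For each walker define words by

$$w_{T+1}=\text{the empty word},\qquad w_t=\alpha_{t,\ell_t}(\xi_tw_{t+1}),$$

where $\xi_tw_{t+1}$ denotes concatenation. If the walker is active in round $t$, its step is the $t$-th letter of $w_1$. We call letters $t,\dots,T$ of $w_1$ its *remaining word* at round $t$. Two facts are needed.

**(F1)** For any fixed draws, if $(\alpha_t,\dots,\alpha_T)$ is uniform then $w_t$ is uniform.

This follows by backward induction. Since $-\mathrm{id}\in G_t$, composing $\alpha_{t,\ell_t}$ with an independent fair global sign does not change its law. That sign makes $\xi_tw_{t+1}$ uniform.

**(F2)** The remaining word at round $t$ equals $g_t(w_t)$ for a *key* $g_t\in G_t$. The key and the first $t-1$ letters of $w_1$ are determined by $\alpha_{<t}$ and the draws before round $t$. The $t$-th letter is $\pm\xi_t$, with a sign determined by the address, $\ell_{\le t}$ and $\xi_{<t}$.

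To see this, take $g_1=\mathrm{id}$. By causality, $g_t\circ\alpha_{t,\ell_t}$ maps each word $\xi_tw$ to the letter $\pm\xi_t$ followed by $g_{t+1}(w)$, for some $g_{t+1}\in G_{t+1}$.

**Edges.** A *cell* of round $t$ is a class of walkers that share their side, birth round, schedule and $\alpha_{<t}$. All cells of a round have the same size. The walkers in a cell have the same history and the same key.

In round $t$, for each rung $j$, use a fixed rule to pair as many cells requesting $j$ as possible with distinct cells on the opposite side offering $j$. Requesting walkers pay the fee whether or not their cell is paired.

Let a requesting cell $U$ with key $g$ be paired with an offering cell $U'$ with key $g'$. For each *direction* $r\in[k_j]$, join each $u\in U$ to the walker $v\in U'$ that has the same $\alpha_{>t}$ and satisfies, for all $\ell\in[D]$,

$$g'\circ\alpha_{t,\ell}(v)=\begin{cases}\kappa_j\circ g\circ\alpha_{t,\ell}(u)&\text{if }\ell\equiv r\pmod{k_j},\\ (-\mathrm{id})\circ g\circ\alpha_{t,\ell}(u)&\text{otherwise.}\end{cases}$$

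Each direction gives a perfect matching between $U$ and $U'$. Its edges are *special* if $\ell_t\equiv r\pmod{k_j}$, and *ordinary* otherwise. By (F2):

- on an ordinary edge, the remaining words of $u$ and $v$ are negatives of each other;
- on a special edge, the remaining word of $v$ is $\kappa_j$ applied to that of $u$.

The edges of round $t$ are revealed in a fixed order. They depend only on earlier draws. We may therefore regard $\ell_t$, and then $\xi_t$, as drawn after the algorithm has processed them.

After round $T$, each walker of price $m$ is joined to its private partner. If a pair of vertices is joined more than once, only the first copy is shown to the algorithm, and later copies have weight 0.

### 2.4 The optimum is large

**Lemma 5.** In every variant and for all draws, $\mathrm{OPT}\ge\frac{2N}m(1-13/q^2)$.

*Proof.* Fix the draws. Call a request *fatal* if its walker is absorbed at 0 by the end of round $T$ without another request. Take all edges to private partners, together with the special edge of each fatal request whose cell was paired.

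We first check that these edges form a matching. Let $uv$ be a chosen special edge, where $u$ requests rung $j$. From that round until $u$ is absorbed, the partial sums of the steps of $u$ stay below $s_j$. So the words of $u$ and $v$ agree during this period.

Since $c_j\le a_j-f_j$, the walker $v$ reaches 0 no later than $u$, and its price stays below $c_j+s_j\le a_1$. Thus $v$ never makes a request, and this offer is its last. Each walker has at most one fatal request, and the special edges of one round are disjoint. So the chosen edges are disjoint.

Now we count them. By (F1), a uniformly random walker of a given side and birth round has a uniform schedule and independent fair steps. At most $\frac NT\sum_{t\ge1}\Pr(\tau>t)\le2mN/T$ walkers are unabsorbed at the end. Hence at least $N/a_1-2mN/T$ walkers make a request and are absorbed. Each of them contributes an edge, unless it has an unpaired fatal request.

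In round $t$, on each side, at most $\frac N{2T}\pi_j$ walkers request rung $j$, and at least $\frac N{2T}(\pi'_j-\Pr(\tau>t))$ offer it. Over all rounds, the number of unpaired requests for $j$ is therefore at most $N(\pi_j-\pi_j')^++2mN/T$.

Within a cell the remaining word is uniform, by (F1) and (F2). So at most a fraction $\lambda_j$ of these requests is fatal. By (1),

$$\mathrm{OPT}\ge\frac N{a_1}\Big(1-\frac8{q^2}\Big)-\frac{8mN}T .$$

The lemma follows from $1/a_1\ge\frac2m(1-q^{-2})$ and $T=m^2q^2$. $\square$

### 2.5 The algorithm gains little

**Lemma 6.**

(A) In variant A, every preemptive algorithm has $\mathbb E\,\mathrm{ALG}\le N/m$.

(B) In variant B, every preemptive algorithm has $\mathbb E\,\mathrm{ALG}\le(1+32/q^2)N/m$.

(C) In variant C, every non-preemptive algorithm has $\mathbb E\,\mathrm{ALG}\le N/m$.

*Proof.* (A) We will give each edge $e=uv$ between walkers a *target* $B_e\ge m$. The *deficit* $\varphi_e$ of an edge is 0 if an endpoint has price $m$, and is $(B_e-P_u-P_v)^+$ otherwise. Put

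$$\Phi=\sum_vP_v+\sum_ex_e\varphi_e .$$

Initially $\Phi=N$. Every edge satisfies $m\le P_u+P_v+\varphi_e$, so $m\sum_ex_e\le\Phi$. It suffices to show that $\Phi$ does not increase in expectation over a round. We split the round into four stages.

*Arrivals.* Give each new edge of rung $j$ the target $B_e=a_j-f_j+c_j$, which is at least $m$ by Lemma 4. Its deficit is 0. Old weights only decrease, so $\Phi$ does not increase.

*Fees.* Let $u$ request rung $j$, and let $X_u$ be the weight on its new edges. Its fee lowers $\sum_vP_v$ by $f_j$. The new edges keep deficit 0. The old edges at $u$ have total weight at most $1-X_u$, and the fee raises each of their deficits by at most $f_j$. So $\Phi$ drops by at least $f_jX_u$.

*Drawing $\ell_t$.* Raise the target of each new special edge by $2s_j$. A new edge is special with probability $1/k_j$. The expected increase on the new edges at $u$ is therefore $2s_jX_u/k_j$. This equals $f_jX_u$, because $s_j/d_i=8^i$ is an integer. So the previous stage pays for it.

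*Drawing $\xi_t$.* Each active price takes a fair step, so $\sum_vP_v$ is unchanged in expectation. For an edge $e=uv$, one of the following cases holds, and which one is determined before $\xi_t$ is drawn.

- An endpoint has price $m$, or both have price 0. Then $\varphi_e$ does not change.
- One endpoint has price 0 and the other, say $v$, is active. Since $B_e\ge m$, the deficit equals $B_e-P_v$ before the step and is at most $B_e-P_v$ after it.
- Both endpoints are active and take opposite steps. Then $\varphi_e$ does not increase.
- Both endpoints are active and take the same step. Then $e$ is special, and the common partial sum since its arrival has not yet reached $s_j$. So $P_u+P_v\le B_e-2$. The deficit equals $B_e-P_u-P_v$ before the step and is at most this expression after it.

In each case $\varphi_e$ does not increase in expectation. The final edges to private partners have deficit 0. This proves (A).

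(B) Use the same potential, except that once an edge turns out to be special we set $\varphi_e=m$ permanently. Arrivals, fees and steps still do not increase $\Phi$ in expectation. Drawing $\ell_t$ adds at most $m/q^3$ per request in expectation. There are at most $16q\cdot N/a_1\le32qN/m$ requests. So at the end $\mathbb E\Phi\le N(1+32/q^2)$.

(C) Use instead

$$\Phi=m\sum_ex_e+\sum_vP_v\Big(1-\sum_{e\ni v}x_e\Big).$$

Every edge arrives with $P_u+P_v\ge m$, so arrivals do not increase $\Phi$. Neither do fees, and steps preserve its expectation. Initially $\Phi=N$, and at the end $\Phi\ge m\cdot\mathrm{ALG}$. $\square$

**Proof of the upper bounds in Theorems 1–3.** By Lemmas 5 and 6, each variant bounds the relevant competitive ratio by $1/2+O(1/q^2)$. A walker requests each rung at most once and offers it at most once. Hence:

- variant A has maximum degree at most $1+2\sum_id_i\cdot2d_i\le342q^2$;
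- variant B has $T=4q^6$ and $2N=4qT\,2^{DT}\le2^{5q^9}$ vertices;
- variant C has maximum degree at most $32q$.

Take the largest power of two $q$ allowed by $\Delta$ or $n$, adding isolated vertices if needed. Bounded values of $\Delta$ and $n$ are absorbed in the constants. $\square$

## 3. The structure of every hard distribution

We now turn to the lower bounds. Notation from here on is independent of Section 2.

### 3.1 Dual prices

Fix $n$ vertices and, if relevant, a degree bound. Let $\rho$ be the optimal ratio on this finite set of inputs. The algorithms form a polytope, with one variable for each input and each edge in it. Apply the minimax theorem to the payoff $\mathrm{ALG}-\rho\,\mathrm{OPT}$. It gives a distribution on nonempty inputs for which

$$V:=\max_{\text{algorithms}}\mathbb E\,\mathrm{ALG}=\rho\,\mathbb E\,\mathrm{OPT}>0 .$$

Pad the inputs with blanks to a common length $K$. Write $\mathbb E_t$ and $\Pr_t$ for conditioning on the first $t$ symbols. Then $V$ is the value of the following finite linear program. Maximize $\mathbb E\sum_ex_e(K)$ over adapted weights $x_e(t)\ge0$ that are nonincreasing from the arrival of $e$ onward, subject to the vertex capacities at each time. (Lowering weights at a blank is allowed but useless.)

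Dualize the capacity constraints. Strong duality gives adapted *payments* $y_v(t)\ge0$, for $1\le t\le K$, such that $V=\mathbb E\sum_{v,t}y_v(t)$ and

$$\mathbb E\sum_ex_e(K)\le\mathbb E\sum_{t,e}x_e(t)\,y_e(t)$$

for all adapted, nonnegative, nonincreasing weights, whether or not they respect the capacities. Here $y_e=y_u+y_v$ for $e=uv$.

Suppose that $e$ arrives at time $t$ after a given history. Apply the inequality to the weights that, after this history, hold only $e$, with weight 1, and drop it at a stopping time $\tau\in[t,K+1]$. We obtain

$$\Pr\nolimits_t(\tau=K+1)\le\mathbb E_t\sum_{t\le s<\tau}y_e(s).\tag{2}$$

For non-preemptive algorithms the same argument gives (2) for $\tau\equiv K+1$.

Put $y_v(0)=0$ and define the *price* $p_v(t)=\mathbb E_t\sum_{s\ge t}y_v(s)$ for $0\le t\le K+1$. Then $p_v(K+1)=0$ and $\sum_vp_v(0)=V$, and $p_v(t)+\sum_{s<t}y_v(s)$ is a martingale. Write $p_e=p_u+p_v$. In both models, (2) gives

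$$p_e(t)\ge1\quad\text{if $e$ arrives at time $t$.}\tag{3}$$

The rest of this section uses (2) only through (3), so it applies to both models.

Let $M_v=\max_tp_v(t)$. For $\theta>0$, let $\tau_v(\theta)$ be the first time at which $p_v\ge\theta$, or $K+1$ if there is none. Define the *waste*

$$W_v(\theta)=\sum_{s<\tau_v(\theta)}y_v(s)+\big(p_v(\tau_v(\theta))-\theta\big)^+ .$$

Put $\nu(\theta)=\sum_v\Pr(M_v\ge\theta)$ and $w(\theta)=\sum_v\mathbb EW_v(\theta)$. Optional stopping gives

$$\theta\,\nu(\theta)+w(\theta)=V.\tag{4}$$

**Lemma 7.** Let $\theta\ge1/3$ and $r\ge0$. Let $\sigma\in\{0,\dots,K,\infty\}$ be a stopping time such that $p_v(\sigma)\ge\theta-r$ whenever $\sigma<\infty$. Then

$$\Pr(\sigma<\infty,\ M_v<\theta)\le3r\Pr(\sigma<\infty)+3\,\mathbb EW_v(\theta).$$

*Proof.* The event on the left is contained in $\{\sigma<\tau_v(\theta)\}$. On this larger event, optional stopping gives

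$$\theta-r\le p_v(\sigma)\le\theta\Pr\nolimits_\sigma(M_v\ge\theta)+\mathbb E_\sigma W_v(\theta).$$

So $\theta\Pr_\sigma(M_v<\theta)\le r+\mathbb E_\sigma W_v(\theta)$ there. Integrate over the event. $\square$

### 3.2 Critical edges and stuck vertices

**Standing assumption.** Suppose that $\rho\le\frac12+\eta^2$, so that $\mathbb E\,\mathrm{OPT}\ge(2-4\eta^2)V$. Put $\gamma=A\eta^2$, where $A$ is a sufficiently large absolute constant. We assume that $\eta>0$ is sufficiently small in terms of $A$; in particular $2\gamma\le\eta$. Constants in $O(\cdot)$ are absolute and do not depend on $A$.

Let $I=[\frac12-8\eta,\frac12+8\eta]$, and let $g(p)$ be the fraction of $I$ that lies below $p$. By (3), $g(M_u)+g(M_v)\ge1$ on every edge $uv$. Fix a maximum matching $\mathcal M$ for each input. Then $\sum_vg(M_v)=\mathrm{OPT}+Z$, where

$$Z=\sum_{uv\in\mathcal M}\big(g(M_u)+g(M_v)-1\big)+\sum_{v\text{ unmatched in }\mathcal M}g(M_v)$$

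is a sum of nonnegative terms.

The expectation of $\sum_vg(M_v)$ is the average of $\nu$ over $I$, and the average of $1/\theta$ over $I$ is $2+O(\eta^2)$. So (4) and the standing assumption give

$$\mathbb EZ+\frac1{|I|}\int_Iw(\theta)\,d\theta=O(\eta^2)V.\tag{5}$$

In particular, every subinterval of $I$ of length $\eta$ contains a point $\theta$ with $w(\theta)=O(\eta^2)V$. Call such a point *cheap*. Fix a cheap $\theta^*\in[\frac12+7\eta,\frac12+8\eta]$.

Call a vertex $v$ *central* if $|M_v-\frac12|\le2\eta$. Call an edge $uv\in\mathcal M$ *critical* if both endpoints are central and $M_u+M_v\le1+\gamma$. If a critical edge $uv$ arrives at time $t$, then (3) gives

$$p_v(t)\ge1-M_u\ge\max\{M_v-\gamma,\ \tfrac12-2\eta\},\tag{6}$$

and likewise for $u$.

**Lemma 8.** The expected number of critical edges is at least $\eta V$.

*Proof.* Take a cheap $\theta\in[\frac12-\eta,\frac12]$. By (4), the expected number of vertices with $|M_v-\frac12|\le\eta$ is at least

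$$\nu(\theta)-\nu(\tfrac12+\eta)\ge(4\eta-O(\eta^2))V.$$

Suppose such a vertex $v$ is not on a critical edge. Then it is either unmatched in $\mathcal M$, or matched to some $u$ with $M_u+M_v>1+\gamma$. In both cases its term in $Z$ is at least $\gamma/(16\eta)$. So there are at most $32\eta Z/\gamma$ such vertices, which is $O(\eta/A)V$ in expectation by (5). For large $A$, at least $2\eta V$ vertices lie on critical edges in expectation. $\square$

Suppose each vertex *marks* some times in $\{0,\dots,K\}$, by an adapted rule. Call $v$ *$r$-stuck* if it is central and $p_v(t)\ge M_v-r$ at one of its marked times $t$.

**Lemma 9.** Suppose the expected total number of marks is at most $BV$, and $\gamma\le r\le\eta$. Then the expected number of $r$-stuck vertices is at most $(12rB+\eta/10)V$.

*Proof.* Fix $v$. For $\theta\in I$, let $\sigma_\theta$ be its first marked time with $p_v\in[\theta-2r,\theta]$. If $v$ is $r$-stuck, then $\sigma_\theta<\infty$ and $M_v<\theta$ for every $\theta\in(M_v,M_v+r]$, and this interval lies in $I$.

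A single mark makes $\sigma_\theta$ finite for a set of $\theta$ of length at most $2r$. Integrating Lemma 7 over $I$ therefore gives

$$r\Pr(v\text{ is $r$-stuck})\le12r^2\,\mathbb E[\text{number of marks of }v]+3\int_I\mathbb EW_v(\theta)\,d\theta .$$

Sum over $v$ and divide by $r$. By (5), the last term becomes $O(\eta^3/r)V=O(\eta/A)V$, which is at most $\eta V/10$. $\square$

## 4. Lower bounds in terms of the degree

### Theorem 3: no preemption

Let $v$ mark every time at which an edge arrives at $v$ and $p_v\ge1/4$. By (4), the expected number of marks is at most $\Delta\,\nu(1/4)\le4\Delta V$. By (6), the endpoints of a critical edge are $\gamma$-stuck. Lemmas 8 and 9 give

$$\eta\le48A\eta^2\Delta+\eta/10 .$$

This is false for $\eta=c/\Delta$, where $c>0$ is a small enough absolute constant. So the standing assumption fails, and $\rho>\frac12+c^2/\Delta^2$ for every $n$. $\square$

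### Theorem 1: preemption

Put $k=\lceil\sqrt\Delta\,\rceil$, and divide the prices into *bands* $[i\gamma,(i+1)\gamma)$. An arrival at $v$ belongs to the band that contains the price of $v$ at that time. Call an edge *early* if, at each endpoint, it is among the first $k$ arrivals in its band.

*Critical edges that are not early.* Let $v$ mark the time of its $k$-th arrival in each band contained in $[1/4,\infty)$. The expected number of marks is at most $(\Delta/k)\,\nu(1/4)\le4kV$. By (6), a critical edge that is not early has a $2\gamma$-stuck endpoint. By Lemma 9, the expected number of such edges is at most $(96\gamma k+\eta/10)V$.

*Early critical edges.* Call an edge a *candidate* if it is early and both endpoint prices are at most $\frac12+2\eta$ when it arrives. This is determined on arrival.

Write $M_v(s)=\max_{s'\le s}p_v(s')$. For a candidate $e$ arriving at time $t_e$, let $\tau_e$ be the first $s\ge t_e$ at which $M_v(s)>p_v(t_e)+\gamma$ for some endpoint $v$, or $K+1$ if there is none. By (6), every early critical edge is a candidate with $\tau_e=K+1$. So by (2), the expected number of early critical edges is at most

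$$\mathbb E\sum_{e\text{ candidate}}\ \sum_{t_e\le s<\tau_e}y_e(s).$$

A payment $y_v(s)$ occurs in this sum only if $M_v(s)\le\frac12+3\eta$, and hence only if $s<\tau_v(\theta^*)$. It occurs only for edges with $p_v(t_e)\in[M_v(s)-\gamma,M_v(s)]$. This interval meets at most two bands, so the payment occurs at most $2k$ times. The expectation is therefore at most $2k\,w(\theta^*)=O(k\eta^2)V$.

Combining the two cases with Lemma 8 gives

$$\eta\le O(A\eta^2\sqrt\Delta)+\eta/10 .$$

This is false for $\eta=c/\sqrt\Delta$, where $c>0$ is a small enough absolute constant. Hence $\rho>\frac12+c^2/\Delta$ for every $n$. $\square$

## 5. The lower bound in terms of the number of vertices

We prove the lower bound of Theorem 2. Take $\eta=c_0/\ln^2(10n)$ for a small absolute constant $c_0>0$, and make the standing assumption. Put $L=50\gamma\ln(10n)$. For small $c_0$ we have $\gamma\le L\le\eta/5$.

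The plan is to let each vertex follow a *leader* whose price tracks its own. Leaders change rarely, and many critical edges have the same leader at both ends. Each such edge has a stuck endpoint, which will contradict Lemma 9.

### Step 1: the endpoints of an edge stay close

Let $e$ arrive at time $t$, let $\tau\in[t,K+1]$ be a stopping time, and put $Y=\sum_{t\le s<\tau}y_e(s)$. Apply (2) to the stopping time that equals $\tau$ if $p_e(\tau)\ge1$, and $K+1$ otherwise. This gives

$$\Pr\nolimits_t(p_e(\tau)<1)\le\mathbb E_tY+\mathbb E_t\big[p_e(\tau)\mathbf 1\{p_e(\tau)<1\}\big],$$

that is, $\mathbb E_t(1-p_e(\tau))^+\le\mathbb E_tY$. Since $\mathbb E_tp_e(\tau)=p_e(t)-\mathbb E_tY$, we conclude that

$$\mathbb E_t|p_e(\tau)-1|\le p_e(t)-1+\mathbb E_tY.\tag{7}$$

By Lemma 8 and averaging, we can fix a partition of the vertices into two sides such that at least $\eta V/2$ critical edges cross it in expectation. Put $X_v=p_v-\frac12$ on one side and $X_v=\frac12-p_v$ on the other. Then $|X_u-X_v|=|p_e-1|$ for each crossing edge $e=uv$.

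Call $v$ *wasteful* if $M_v<\theta^*$ and, at some time $t$, both $p_v(t)\ge\frac12-2\eta$ and $\mathbb E_tW_v(\theta^*)\ge\gamma$. By Doob's maximal inequality, such a time exists with probability at most $\mathbb EW_v(\theta^*)/\gamma$. Lemma 7, with $r=10\eta$, bounds the expected number of wasteful vertices by

$$(30\eta/\gamma+3)\,w(\theta^*)=O(\eta/A+\eta^2)V\le\eta V/10 .$$

Call an edge *good* if it is critical and crossing and has no wasteful endpoint. The expected number of good edges is at least $0.4\,\eta V$.

### Step 2: a distance that looks ahead

For vertices $v$ and $c$, put $h_t(v,c)=\min\{\eta,|X_v(t)-X_c(t)|\}$ and

$$d_t(v,c)=\max_\tau\mathbb E_t\,h_\tau(v,c).$$

The maximum is over stopping times $\tau\in[t,K+1]$ such that $|X_c(s)|<5\eta$ for all $t\le s<\tau$. Directly from the definition, $d_t\ge h_t$ and $d_t(v,v)=0$. Also, for $t\le K$,

$$\mathbb E_t\,d_{t+1}(v,c)\le d_t(v,c)\quad\text{whenever }|X_c(t)|<5\eta.\tag{8}$$

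**Lemma 10.** If a good edge $uv$ arrives at time $t$, then $|d_t(u,c)-d_t(v,c)|\le3\gamma$ for every vertex $c$.

*Proof.* Condition only on the history up to time $t$. In this history neither endpoint has reached $\theta^*$, and $p_e(t)\le1+\gamma$. By (6), and since neither endpoint is wasteful, both $\mathbb E_tW_u(\theta^*)$ and $\mathbb E_tW_v(\theta^*)$ are less than $\gamma$.

Let $\tau$ attain $d_t(u,c)$. Let $\tau'$ be the earlier of $\tau$ and the first time $s\ge t$ at which $h_s(u,c)=\eta$ or $h_s(v,c)=\eta$. Then

$$h_\tau(u,c)\le\max\{h_{\tau'}(u,c),h_{\tau'}(v,c)\}\le h_{\tau'}(v,c)+|p_e(\tau')-1|.$$

For $t\le s<\tau'$ we have $|X_u(s)|,|X_v(s)|<6\eta$. So the payments of $u$ and $v$ at these times are included in $W_u(\theta^*)+W_v(\theta^*)$. By (7), $\mathbb E_t|p_e(\tau')-1|\le3\gamma$.

The time $\tau'$ is admissible in the definition of $d_t(v,c)$. Hence $d_t(u,c)\le d_t(v,c)+3\gamma$. The other direction is symmetric. $\square$

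### Step 3: exponential shifts

As in [MPX], draw independent exponential variables $\delta_c$ of mean $50\gamma$, one for each vertex, independently of the input. Define the *score*

$$S_t(v,c)=d_t(v,c)-\delta_c .$$

Fix the input, $t$ and $v$. By memorylessness, the probability that a given $c$ has the smallest score by a margin of more than $7\gamma$ is at least $e^{-7/50}$ times the probability that it has the smallest score. Summing over $c$, such a margin occurs with probability at least $e^{-7/50}>0.85$. Also $\max_c\delta_c\le L$ with probability at least $0.9$.

Call a good edge *clean* if, when it arrives, one vertex $c$ has the smallest score at both endpoints, by a margin of more than $\gamma$ at each. By Lemma 10, a margin of more than $7\gamma$ at one endpoint suffices. By averaging, we can now **fix** shifts $\delta_c\in[0,L]$ for which the expected number of clean edges is at least $0.75\cdot0.4\,\eta V=0.3\,\eta V$.

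### Step 4: leaders change rarely

Fix a cheap $\theta^\circ\in[\frac12+3\eta,\frac12+4\eta]$. A *spell* of $v$ starts at each time $s<\tau_v(\theta^\circ)$ at which no spell is running and $p_v(s)\ge\frac12-2\eta$. It ends at the first later time $s'$ with $p_v(s')\le\frac12-3\eta$ or $p_v(s')\ge\theta^\circ$. The vertex is *awake* at times $s,\dots,s'-1$. Every spell ends by time $K+1$, and $|X_v|<4\eta$ while $v$ is awake.

Over a spell the price falls by at least $\eta$, with at most one exception. The exception is a spell that ends at $\theta^\circ$ or above, over which the price rises by at most $6\eta$ plus the overshoot above $\theta^\circ$. By the martingale property, the price changes over all spells and the payments made while awake have total expectation 0. Hence

$$\eta\,\mathbb E[\text{number of spells of }v]\le7\eta\Pr(M_v\ge\theta^\circ)+\mathbb EW_v(\theta^\circ).$$

By (4), and since $\theta^\circ$ is cheap, the expected total number of spells is $O(V)$.

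While awake, $v$ has a *leader* $c_v(t)$. At the start of a spell it chooses a vertex of minimum score. At each later awake time, it keeps its leader if that leader's score is within $\gamma$ of the minimum, and otherwise *switches* to a vertex of minimum score. Let $v$ mark the starts of its spells and its switches.

While $v$ is awake, $S_t(v,c_v(t))\le S_t(v,v)+\gamma\le\gamma$. So $d_t(v,c_v(t))\le2L<\eta$, which implies

$$|X_v(t)-X_{c_v(t)}(t)|\le2L.\tag{9}$$

In particular $|X_{c_v(t)}(t)|<5\eta$. So by (8), the sum

$$\sum_{t:\ v\text{ awake}}\big(S_{t+1}(v,c_v(t))-S_t(v,c_v(t))\big)$$

has expectation at most 0.

Within a spell, the leader's score starts at 0 or below and ends at $-L$ or above, and each switch lowers it by more than $\gamma$. A spell with $k$ switches therefore contributes at least $k\gamma-L$ to the sum. So the expected number of switches is at most $L/\gamma=50\ln(10n)$ times the expected number of spells. The expected total number of marks is thus $O(\ln(10n))\,V$.

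### Step 5: every clean edge has a stuck endpoint

Let a clean edge $uv$ arrive at time $t$. Both endpoints are central, so by (6) both are awake at time $t$. Since the edge is clean, they have the same leader $c$.

Let $s\le t$ be the latest time marked by either endpoint, say by $v$. Neither endpoint starts a spell or switches during $(s,t]$, so both are awake with leader $c$ at time $s$. By (9), $|p_u(s)+p_v(s)-1|\le4L$. Hence

$$p_v(s)\ge1-M_u-4L\ge M_v-\gamma-4L\ge M_v-5L,$$

and $v$ is $5L$-stuck.

Clean edges are disjoint, so Lemma 9 gives

$$0.3\,\eta\le O(L\ln(10n))+0.1\,\eta=O(Ac_0)\,\eta+0.1\,\eta .$$

This is false when $c_0$ is small enough. Therefore $\rho_{\rm vert}(n)>\frac12+c_0^2/\ln^4(10n)$, which completes the proof of Theorem 2. $\square$

## 6. Open questions

The exponents $2/9$ and $4$ in Theorem 2 do not match. It also remains open whether randomized integral algorithms can attain the fractional rates in Theorems 1–3.
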